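# New shifted hybrid inflation in minimal supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** New shifted hybrid inflation avoids magnetic monopoles with a renormalizable superpotential. It has been thought to require nearly Planckian fields and a special Kähler potential, and to give a spectral index $n_s\simeq0.98$–$0.99$. We show that the same Pati-Salam model has a regime with none of these drawbacks. Loops of the superheavy gauge multiplets give the inflaton a calculable negative mass squared. With a canonical Kähler potential and at one loop, we obtain every value of $n_s$ from $0.968$ to $0.978$, and we prove that the potential is monotonic throughout this range. Inflation has a single stage, needs no soft terms, and keeps the symmetry breaking at the unification scale.

## 1. Introduction

Supersymmetric (SUSY) hybrid inflation [1, 2] ties the early universe to the breaking of a grand unified (GUT) symmetry. Its radiatively generated slope gives $n_s\simeq0.98$. Microwave background data now give [3]

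$$n_s=0.9682\pm0.0032\quad\text{or}\quad n_s=0.9728\pm0.0029, \tag{1}$$

without or with the DESI baryon acoustic oscillation data respectively. If the GUT group is the Pati-Salam (PS) group $SU(4)_c\times SU(2)_L\times SU(2)_R$, one must also avoid monopoles, for instance by inflating along a shifted path on which the group is already broken [4].

The thesis of Vamvasakis [5] develops four inflationary scenarios [7, 8] from one renormalizable superpotential, that of the extended PS model of Ref. [6]. Each has a difficulty in minimal supergravity (SUGRA).

- New shifted inflation was found to occur at field values near $1.6\cdot10^{18}$ GeV. It was protected by a logarithmic Kähler potential and an extra singlet, and gave $n_s\simeq0.99$.
- Semi-shifted inflation gives $n_s\gtrsim0.98$.
- New smooth inflation gives $n_s\gtrsim1.05$.
- Standard-smooth inflation can satisfy Eq. (1), but needs two stages. It leaves many charged fields at a few times $10^{14}$ GeV, so that another coupling and another multiplet are needed to control the gauge couplings.

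Other solutions add ingredients. One is a non-minimal Kähler potential [9], for which Panagiotakopoulos [10] determined when the potential stays monotonic. Another is a soft linear term, with a breaking scale of order $10^{15}$ GeV and a suitable initial phase of the inflaton [11]. Recent models use non-renormalizable superpotentials [12], a stabilized modulus [13], or non-canonical Kähler potentials [14]. For shifted inflation in $SU(5)$ with a canonical Kähler potential, Ref. [15] found $n_s\gtrsim0.99$.

Here we show that new shifted inflation needs no added ingredient. Its inflaton has a small gauge non-singlet component, so the superheavy gauge boson masses vary during inflation. We study the regime in which this variation is small. The gauge loops then act as a negative mass term, while the light waterfall field supplies the usual logarithm. To our knowledge, this is the first single-stage hybrid scenario that satisfies Eq. (1) at the GUT scale with a renormalizable superpotential, a canonical Kähler potential, a monotonic potential and no help from soft terms.

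The opposite signs of gauge and Yukawa loops on a flat direction go back to Witten [16] and were applied to inflation in Ref. [17]. That gauge loops can destabilize the origin of such a direction is known from models of SUSY breaking [18]. Our contribution is to find this effect in the present model, bound the resulting potential at all sub-Planckian field values, and derive its predictions. As in Ref. [5], the potential is the tree-level SUGRA potential plus the flat-space one-loop correction. Section 6 discusses the limits of this approximation. We set $m_{\rm P}=2.435\cdot10^{18}$ GeV to unity.

## 2. The new shifted path in global SUSY

The relevant superpotential is [5, 7]

$$W=\kappa S(H^c\bar H^c-M^2)-\beta S\phi^2+m\phi\bar\phi+\lambda\bar\phi H^c\bar H^c+xGH^cH^c+yG\bar H^c\bar H^c . \tag{2}$$

Here $S$ is a singlet, $H^c$ and $\bar H^c$ belong to $(\bar4,1,2)$ and $(4,1,2)$, $\phi$ and $\bar\phi$ to $(15,1,3)$, and $G$ to $(6,1,1)$. All parameters are positive and normalized as in Chap. 5 of Ref. [5]. We take $x=y$ and define

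$$t=\frac\kappa\lambda,\quad \tau=\frac{t}{\sqrt{1+t^2}},\quad \omega=\frac{\kappa}{2\beta},\quad \phi_0=\frac{\omega m}{\lambda},\quad v^2=\frac{m\phi_0}{\lambda},\quad M^2=\frac{v^2}{2}(1-\delta^2). \tag{3}$$

The parameter $\xi$ of Ref. [5] equals $(1-\delta^2)/4$. In these variables the new shifted path and its energy density $V_0$ are

$$\phi=-\phi_0,\quad \bar\phi=-tS,\quad H^c\bar H^c=v^2\Big(1-\frac{\tau^2\delta^2}{2}\Big),\quad \sqrt{V_0}=\frac12\tau\lambda v^2\delta^2 . \tag{4}$$

The PS group is broken to the Standard Model group along this path. The normalized inflaton is $\Sigma=\sqrt{1+t^2}\,S$, and we write $\sigma=\sqrt2|\Sigma|$. The path is stable for $\sigma>\sigma_c$, where $\sigma_c^2\simeq(\omega+\frac12)v^2\delta^2$. The vacuum selected in Ref. [5] has $H^c\bar H^c=v^2(1-\delta)$ and $\phi=-\phi_0(1-\delta)$.

The heavy masses depend on the inflaton through

$$z=\frac{2\beta|S|}{m}=\Big|\frac{\bar\phi}{\phi}\Big|,\qquad \zeta\equiv z^2=\frac{\tau^2\sigma^2}{2\phi_0^2}. \tag{5}$$

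The examples of Ref. [5] have $\kappa=\lambda$, and $\zeta\gg1$ at horizon exit. We will take $\tau\sim0.1$ and $\lambda$ comparable to the gauge coupling $g$. Observable inflation then occurs at $\zeta\ll1$.

## 3. One-loop radiative corrections

For $\delta=0$, Eq. (4) is a line of SUSY vacua. Turning on $\delta$ adds to $W$ only the term $\kappa v^2\delta^2S/2=\sqrt{V_0}\,\Sigma$. To first order in $V_0$, the Coleman-Weinberg potential is therefore [20, 21]

$$\Delta V=-V_0\,\partial_\Sigma\partial_{\bar\Sigma}K_1,$$

$$K_1=-\frac{1}{32\pi^2}{\rm Tr}\,\mathcal M^\dagger\mathcal M\Big(\ln\frac{\mathcal M^\dagger\mathcal M}{\Lambda^2}-1\Big)+\frac1{16\pi^2}{\rm Tr}\,M_V^2\Big(\ln\frac{M_V^2}{\Lambda^2}-1\Big). \tag{6}$$

Here $\mathcal M=(W_{ij})$ and $M_V^2$ is the mass matrix of the real vector fields, both at $\delta=0$, and $\Lambda$ is the renormalization scale. For the heavy fields, the expansion parameter is the scalar mass splitting divided by $m^2$. It equals $\tau^2\delta^2/2$ and will be below $2\cdot10^{-4}$. The one light field needs more care near $\sigma_c$, and we return to it at the end of this section.

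The spectrum was derived in Ref. [7] and Sec. 5.3 of Ref. [5]. At $\delta=0$, and up to signs of fields, $\mathcal M$ consists of blocks

$$m\begin{pmatrix}zA&B\\B^T&0\end{pmatrix} \tag{7}$$

with the following entries. A Dirac block counts twice, and $\chi=2xv/m$.

| Sector | Copies | $A$ | $B$ |
|---|---|---|---|
| singlet | 1 | ${\rm diag}(0,-1)$ | $\sqrt{1+t^2}\,(\sqrt{2\omega},1)^T$ |
| $u^c$ type, $\rho=4\omega/3$ | 6 | ${\rm diag}(\rho,-1)$ | $(\sqrt\rho,1)^T$ |
| $e^c$ type, $\rho=2\omega$ | 2 | ${\rm diag}(\rho,-1)$ | $(\sqrt\rho,1)^T$ |
| $d^c$ type | 6 | ${\rm diag}(2\omega/3,-1)$ | rows $(\sqrt{8\omega/3},\chi)$ and $(1,0)$ |
| $q^c$ type and octets | 30 | $-1$ | $1$ |

There are also six real vector fields of $u^c$ type and two of $e^c$ type, with

$$M_V^2=m^2\,\Gamma\,(1+\rho+\rho\zeta),\qquad \Gamma=\frac{g^2v^2}{m^2}. \tag{8}$$

The remaining vector mass is independent of $\zeta$.

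As a check, the $\ln\Lambda$ term of Eq. (6) is proportional to

$$\sum{\rm Tr}A^2-2\Gamma\sum\rho=45+\frac{16\kappa^2}{3\beta^2}-\frac{6g^2\kappa^2}{\beta^2\lambda^2}.$$

This reproduces the supertrace found from the component spectrum in Ref. [5].

Write $K_1=m^2\mathcal K(\zeta)/32\pi^2$. On functions of $\zeta$ we have $\partial_\Sigma\partial_{\bar\Sigma}=(\tau^2/\phi_0^2)\,\partial_\zeta\zeta\partial_\zeta$, so

$$\frac{\sigma}{V_0}\frac{d\Delta V}{d\sigma}=\frac{\tau^2m^2}{8\pi^2\phi_0^2}\,\zeta h(\zeta),\qquad h=-\frac12(\zeta\mathcal K')''. \tag{9}$$

Constant and linear terms of $\mathcal K$ drop out, and with them all dependence on $\Lambda$.

Up to such terms, a chiral block contributes $\int_0^\infty dp\,\ln\det(p+\mathcal M^2/m^2)$ to $\mathcal K$. The block is real and symmetric, so this determinant equals $|\det(\mathcal M/m-i\sqrt p)|^2$. Taking the Schur complement of the lower right corner gives

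$$\det(p+\mathcal M^2/m^2)\propto\Big|\det\Big(zA-i\,\frac{p+BB^T}{\sqrt p}\Big)\Big|^2\propto\prod_j(1+\alpha_j^2\zeta),$$

where the omitted factors do not depend on $\zeta$. The $\alpha_j(p)$ are the eigenvalues of $\sqrt p\,(p+BB^T)^{-1}A$. They are real because $p+BB^T$ is positive definite. The block thus contributes

$$h_{\rm block}=\sum_j\int_0^\infty\frac{\alpha_j^4\,dp}{(1+\alpha_j^2\zeta)^3}>0 . \tag{10}$$

At $\zeta=0$, this sign is the known positivity theorem for models with only two R-charges [19].

From now on we set $\omega=1$ and $\chi^2=6$, which makes the integrals simple. Equivalently,

$$\kappa=2\beta,\qquad x=y=\sqrt{3/2}\,\lambda,\qquad \phi_0=v=m/\lambda,\qquad \Gamma=g^2/\lambda^2 .$$

### The vector multiplets

Equations (6), (8) and (9) give a contribution $-\Gamma\mathcal G(\zeta)$ to $h$, where

$$\mathcal G=\sum\rho\varepsilon\Big[\frac1{1+\varepsilon\zeta}+\frac1{(1+\varepsilon\zeta)^2}\Big],\qquad \varepsilon=\frac{\rho}{1+\rho}. \tag{11}$$

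The sum has six terms with $\varepsilon=4/7$ and two with $\varepsilon=2/3$. Its expansion is $\mathcal G=G_2-3G_3\zeta+4G_4\zeta^2-\dots$, with

$$G_2=\frac{304}{21},\qquad G_3=\frac{128}{49}+\frac{16}9,\qquad G_4=\frac{512}{343}+\frac{32}{27}. \tag{12}$$

### The non-singlet chiral multiplets

Call their total contribution $\mathcal C(\zeta)$. By Eq. (10), $\mathcal C=C_2-3C_3\zeta+\dots$, where $C_n=\sum\int\alpha_j^{2n}dp$.

For a $u^c$ or $e^c$ block, put $D=p+1+\rho$ and $d=(\rho-1)^2$. Then

$$\alpha_1^2+\alpha_2^2=\frac{2\rho}{D}+\frac{pd}{D^2},\qquad \alpha_1^2\alpha_2^2=\frac{\rho^2}{D^2}.$$

Its contributions to $C_2$ and $C_3$ are respectively

$$\frac{2\rho^2+2\rho d+d^2/3}{1+\rho},\qquad \frac{\rho^3+\frac32\rho^2d+\frac12\rho d^2+\frac1{20}d^3}{(1+\rho)^2}.$$

Setting $\rho=0$ gives the values $1/3$ and $1/20$ for a $q^c$ or octet block.

For a $d^c$ block,

$$\alpha_1+\alpha_2=-\frac{\sqrt p\,(p/3+8)}{(p+2/3)(p+9)},\qquad \alpha_1\alpha_2=-\frac{2p/3}{(p+2/3)(p+9)}.$$

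Both integrands are rational, and partial fractions give $0.43877$ and $0.08605$. Adding the $u^c$, $e^c$, $d^c$ and remaining blocks in that order,

$$\begin{aligned}C_2&=9.9153+8.2222+2.6326+10\simeq30.770,\\ C_3&=2.9479+3.3444+0.5163+1.5\simeq8.309 .\end{aligned}\tag{13}$$

The function $(1+\alpha^2\zeta)^{-3}$ is convex in $\alpha^2$. Jensen's inequality with weight $\alpha^4dp/C_2$ therefore gives, for all $\zeta\ge0$,

$$\mathcal C(\zeta)\ge\frac{C_2}{(1+C_3\zeta/C_2)^3}\ge\frac{30.77}{(1+0.2701\zeta)^3}. \tag{14}$$

The heavy multiplets give the inflaton a negative mass squared precisely when

$$\Delta\equiv\Gamma G_2-C_2>0,\qquad\text{that is,}\qquad \lambda<0.686\,g . \tag{15}$$

### The singlet sector

First omit the factor $\sqrt{1+t^2}$ in $B$. There is one non-zero $\alpha$, and $w\equiv\alpha^{-2}=p(p+3)^2/(p+2)^2$ increases with $p$. Differentiating,

$$\frac{dp}{dw}=\frac49+w\,\nu,\qquad \nu=\frac{(5p^2+30p+48)(p+2)^2}{9(p+3)^3(p^2+3p+6)} .$$

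Equation (10) becomes

$$h_{\rm singlet}=\frac{2}{9\zeta}+s(\zeta),\qquad s=\int_0^\infty\frac{\nu\,w^2\,dw}{(w+\zeta)^3}. \tag{16}$$

The first term is the logarithmic slope due to the light waterfall field. The function $s$ is positive and decreasing.

Let $\nu_0=32/243$ be the value of $\nu$ at $p=0$. With $u=p/(p+3)$ we have $dp/w^2=(2+u)^4du/243u^2$. Hence, as $w_0\to0$,

$$\int_{w_0}^\infty\nu\,\frac{dw}{w}=\int_{w>w_0}\frac{dp}{w^2}-\frac4{9w_0}=\nu_0\Big(\ln\frac{27}{4w_0}-\frac12\Big)+\frac{85}{729}+o(1).$$

Also, $\int_0^Lw^2dw/(w+\zeta)^3=\ln(L/\zeta)-\frac32+o(1)$ for large $L$. Combining the two gives the exact decomposition

$$s=\bar s+\int_0^\infty(\nu_0-\nu)\Big[\frac1w-\frac{w^2}{(w+\zeta)^3}\Big]dw,\qquad \bar s=\nu_0\Big(\ln\frac{27}{4\zeta}-2\Big)+\frac{85}{729}. \tag{17}$$

The bracket is positive and smaller than both $1/w$ and $3\zeta/w^2$. Moreover,

$$\nu-\nu_0=\frac{24p-4p^2-\frac{190}9p^3-\frac{83}9p^4-\frac{32}{27}p^5}{9(p+3)^3(p^2+3p+6)} .$$

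This difference is at most $24p/1458$ and is negative for $p\ge1$. Since $dw/w\le dp/p$, the integral in Eq. (17) exceeds $-24/1458$. The difference is positive for $0<p\le1/2$, that is, for $w\le0.98$, so the integral is below $3\nu_0\zeta/0.98$. Therefore

$$-0.017\le s-\bar s\le0.41\,\zeta . \tag{18}$$

Restoring the factor in $B$ replaces $s(\zeta)$ by $(1-\tau^2)\,s\big((1-\tau^2)\zeta\big)$. For $\tau\le0.13$ this is at least $0.983\,s(\zeta)$. Using Eq. (18) and $\ln(1/\zeta)\ge\ln5+1-5\zeta$, the full function obeys

$$s\ge0.42-0.65\,\zeta . \tag{19}$$

Finally, the two light scalars have squared masses proportional to $\sigma^2\pm\sigma_c^2$, while that of their fermionic partner is proportional to $\sigma^2$. Keeping this splitting to all orders multiplies the term $2/9\zeta$ by the standard factor [1]

$$J=\ell\big[(\ell+1)\ln(1+\ell^{-1})+(\ell-1)\ln(1-\ell^{-1})\big]=\sum_{k\ge0}\frac{\ell^{-2k}}{(k+1)(2k+1)}\ge1, \tag{20}$$

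where $\ell=\sigma^2/\sigma_c^2$.

## 4. Supergravity corrections

The tree-level SUGRA potential can be found exactly, including the displacement of the path. In the singlet sector $W=Y_af_a(\Phi)$, where $Y=(S,\bar\phi)$ and $\Phi=(\phi,H^c,\bar H^c)$. For the canonical Kähler potential $K=|Y|^2+|\Phi|^2$,

$$V=e^K\Big[|f|^2+(|Y|^2-1)|W|^2+\sum_i|Y_aD_if_a|^2\Big],\qquad D_i=\partial_i+\Phi_i^* . \tag{21}$$

The values of $\Phi$ in Eq. (4) are a stationary point of $|f|^2$ on the D-flat locus. For $\delta\neq0$ this point is non-degenerate up to gauge transformations, since the singlet mass matrices of Ref. [5] have non-zero determinants at $\sigma=0$. So $U=e^{|\Phi|^2}|f|^2$ has a nearby stationary point, at which $f_a^*D_if_a=0$.

Fix $\Phi$ at that point and set $Y_a=\Sigma f_a^*/|f|$. The last term of Eq. (21) vanishes there together with its first derivatives. The other terms are stationary in $\Phi$, because $\partial_iU=0$ and $D_iW=0$. They are also stationary in the direction of $Y$ orthogonal to $f^*$, because neither $|Y|^2$ nor $W$ changes at first order. This straight line is therefore an exact classical path, and on it

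$$V_{\rm tree}=U\,e^{|\Sigma|^2}\big(1-|\Sigma|^2+|\Sigma|^4\big). \tag{22}$$

The cancellation of the inflaton mass known from standard hybrid inflation [2] is thus exact here, despite the GUT-scale expectation values. We absorb the constant factor $U/V_0=1+O(v^2)$ into $V_0$. Then $dV_{\rm tree}/d\sigma\ge V_0\sigma^3/2$, with equality up to relative terms of order $\sigma^2$.

Adding the loop correction gives

$$\frac1{V_0}\frac{dV}{d\sigma}\simeq\frac a\sigma X(\zeta),\qquad X=1+\frac92\zeta\,(s+\mathcal C-\Gamma\mathcal G)+b_S\zeta^2, \tag{23}$$

where

$$a=\frac{\tau^2\lambda^2}{36\pi^2},\qquad b_S=\frac{72\pi^2v^4}{\lambda^2\tau^6}. \tag{24}$$

The terms omitted in Eq. (23), namely $J-1$ and the higher powers in Eq. (22), are positive. Hence $X>0$ implies that the potential has no local minimum that could trap the inflaton. We now derive two sufficient conditions for $X>0$ at every $\zeta$.

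For the first, put $q=2\zeta/(7+2\zeta)$ and $\psi=(1-q)/(1+q)^2\le1$. Since $\varepsilon\ge4/7$, Eq. (11) gives $\mathcal G\le G_2\psi$. Since $C_3/C_2<2/7$, Eq. (14) gives

$$\mathcal C\ge C_2(1-q)^3=C_2\psi(1-q^2)^2\ge C_2\psi(1-2q^2).$$

The ratio $q^2\psi/\zeta=\frac27\,q(1-q)^2/(1+q)^2$ is largest at $q=\sqrt5-2$, where it is below $0.0258$. Using $s>0$, we find

$$X\ge1-\frac92\Delta\,\psi\,\zeta+(b_S-7.2)\,\zeta^2 . \tag{25}$$

For $\Delta>0$, the potential is consequently monotonic if

$$b_S>7.2+(9\Delta/4)^2 . \tag{26}$$

The second condition is sharper and reaches lower values of $n_s$. The potential is monotonic if

$$\Gamma\le7/3,\qquad b_S\ge20,\qquad \tau\le0.13 . \tag{27}$$

Since $X$ decreases with $\Gamma$ and increases with $b_S$, it suffices to take $\Gamma=7/3$ and $b_S=20$. Then $\Delta<3.008$.

For $\zeta\ge0.6$ we have $\psi<0.65$, and Eq. (25) gives $X\ge1-8.8\zeta+12.8\zeta^2$. This is positive at $\zeta=0.6$ and increases beyond it.

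For $\zeta\le0.6$, let $E=30.77(1+0.2701\zeta)^{-3}-\frac73\mathcal G$. By Eq. (14), $\mathcal C-\Gamma\mathcal G\ge E$. Equation (12) gives $E(0)>-3.008$ and $E'(0)>5.797$. On this interval,

$$\mathcal G''\le\frac{8G_4}{(1+4\zeta/7)^3},\qquad 5\ln(1+0.2701\zeta)\le1.36\,\zeta\le3\ln(1+4\zeta/7).$$

It follows that $E''\ge(26.937-49.988)(1+4\zeta/7)^{-3}$. Integrating twice,

$$E\ge-3.008+5.797\zeta-\frac{11.53\,\zeta^2}{1+4\zeta/7}.$$

The concave function $\zeta/(1+4\zeta/7)$ lies below its tangent at $\zeta=1/5$, and hence below $0.01841+0.8054\zeta$. Inserting this and Eq. (19) into Eq. (23),

$$\begin{aligned}X&\ge1-11.65\zeta+42.2\zeta^2-41.9\zeta^3\\&=(1-5\zeta)^2(1-1.65\zeta)+\zeta^2(0.7-0.65\zeta)>0 .\end{aligned}$$

This establishes the condition in Eq. (27).

## 5. Inflationary observables

The observable e-foldings will have $\zeta\lesssim0.04$. In this range Eqs. (12), (13) and (17) give

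$$X\simeq1-b_1\zeta+b_2\zeta^2,$$

$$b_1=\frac92\Delta-0.471+\frac{16}{27}\ln\zeta,\qquad b_2=b_S+\frac{27}2(\Gamma G_3-C_3). \tag{28}$$

Apart from the logarithm, this slope has the form studied in Ref. [10]. There the analogue of $b_1$ is set by a free coefficient in the Kähler potential. Here it is fixed by $g/\lambda$.

In slow roll, the number $N$ of remaining e-foldings obeys $d\zeta/dN=\zeta_1X$, where $\zeta_1=a\tau^2/v^2$. Let the subscript $Q$ denote horizon exit of the pivot scale. Then

$$\frac1{\zeta_1}\int_0^{\zeta_Q}\frac{d\zeta}{X}=\bar N,\qquad \bar N\simeq N_Q+0.6\,\frac{\sigma_c^2}{a}. \tag{29}$$

The last term corrects for the end of inflation at $\sigma_c$. It is $\sigma_c^2/2a$ multiplied by $1+\int_1^\infty(1-J^{-1})\,d\ell\simeq1.2$.

We use the e-folding relation of Ref. [5] with a reheat temperature of $10^9$ GeV. Moved to the pivot scale $0.05\,{\rm Mpc}^{-1}$ of Eq. (1), it reads

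$$N_Q\simeq50.54+\frac23\ln\frac{V_0^{1/4}}{10^{15}\,{\rm GeV}} . \tag{30}$$

The slow-roll parameter $\epsilon$ is negligible in $n_s$. With all quantities evaluated at $\zeta_Q$, the spectral index and its running are

$$n_s=1-\frac{\zeta_1}{\zeta}(X-2\zeta X')=1-\frac{\zeta_1}{\zeta}\Big[1+\Big(b_1+\frac{32}{27}\Big)\zeta-3b_2\zeta^2\Big], \tag{31}$$

$$\frac{dn_s}{d\ln k}=-\frac{\zeta_1^2}{\zeta^2}X\Big(1-\frac{16}{27}\zeta+3b_2\zeta^2\Big). \tag{32}$$

The tensor-to-scalar ratio and the amplitude are

$$r=\frac{8a^2X^2}{\sigma^2},\qquad P_{\mathcal R}^{1/2}=\frac{\sqrt{V_0}\,\sigma}{2\sqrt3\,\pi aX}. \tag{33}$$

The observed amplitude $P_{\mathcal R}=2.1\cdot10^{-9}$ fixes $\delta$ through Eq. (4).

To first order in $\zeta_Q$, and neglecting the variation of $b_1$, these formulas give $1-n_s\simeq(1+\frac32b_1\zeta_Q)/\bar N$. Without the gauge loops $b_1$ would be negative. It is therefore the gauge loops that bring $n_s$ below the usual value $1-1/\bar N$.

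## 6. Numerical results

We take $g=0.7$, as in Ref. [5], and $v=0.013\simeq3.17\cdot10^{16}$ GeV. The remaining inputs are $\Gamma$ and $\tau$. The table follows from Eqs. (28)–(33) by direct arithmetic. We round $\bar N$ to the nearest integer and evaluate Eq. (29) by Simpson's rule on the points $0$, $\zeta_Q/2$ and $\zeta_Q$.

| $\Gamma$ | $\tau$ | $b_S$ | $10^4\zeta_1$ | $\bar N$ | $10^2\zeta_Q$ | $X(\zeta_Q)$ | $\sigma_Q$ ($10^{16}$ GeV) | $\delta$ | $n_s$ |
|---|---|---|---|---|---|---|---|---|---|
| 7/3 | 0.090 | 181.9 | 2.295 | 51 | 1.114 | 0.910 | 5.2 | 0.170 | 0.978 |
| 7/3 | 0.110 | 54.55 | 5.120 | 51 | 2.319 | 0.792 | 6.2 | 0.161 | 0.975 |
| 7/3 | 0.120 | 32.37 | 7.252 | 51 | 3.120 | 0.713 | 6.6 | 0.155 | 0.972 |
| 7/3 | 0.130 | 20.02 | 9.989 | 51 | 4.029 | 0.625 | 6.9 | 0.148 | 0.968 |
| 3 | 0.073 | 821.1 | 0.772 | 52 | 0.363 | 0.819 | 3.7 | 0.163 | 0.975 |
| 5 | 0.068 | 2095 | 0.349 | 53 | 0.157 | 0.718 | 2.6 | 0.154 | 0.972 |

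The truncation in Eq. (28) and the use of first-order slow roll limit the accuracy of $n_s$ to about $10^{-3}$.

The whole segment $\Gamma=7/3$, $0.09\le\tau\le0.13$ satisfies Eq. (27). By continuity, every $n_s$ between $0.968$ and $0.978$ is attained with a monotonic potential. To the stated accuracy, this includes both central values in Eq. (1). On this segment the parameters are

$$\lambda=0.458,\qquad \kappa=2\beta=0.041\text{–}0.060,\qquad x=y=0.56,$$

$$m=1.45\cdot10^{16}\,{\rm GeV},\qquad M=2.2\cdot10^{16}\,{\rm GeV},$$

and the other predictions are

$$\frac{dn_s}{d\ln k}\simeq-(4.1\text{–}4.6)\cdot10^{-4},\qquad r\simeq(3\text{–}4)\cdot10^{-7}.$$

The vacuum value of $H^c$ is $2.9\cdot10^{16}$ GeV, matching the GUT scale $2.86\cdot10^{16}$ GeV adopted in Ref. [5]. The non-singlet fields of Eq. (2) and the charged superheavy gauge bosons all have vacuum masses between about $1.2\cdot10^{16}$ and $4\cdot10^{16}$ GeV. The inflaton value at horizon exit is more than twenty times smaller than in the original scenario.

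The fifth row has $\lambda=0.404$. Its potential is also monotonic, because Eq. (26) requires only $b_S>818.4$.

The last row has $\lambda=0.313$. Here the gauge term is more than twice the Yukawa term, so an acceptable $n_s$ does not by itself require a cancellation between them. This potential is not monotonic: it has a local maximum at $\sigma\simeq1.9\,\sigma_Q$.

A soft linear term would change $V'/V_0$ by about $m_{3/2}/\sqrt{V_0}$. This is negligible for gravitino masses $m_{3/2}\lesssim100$ TeV.

These results have three limitations.

First, some adjustment of parameters is needed. The amplitude requires $1-4\xi\simeq0.02$–$0.03$. In the monotonic examples, $\Gamma G_2$ exceeds $C_2$ by only $10$–$40\%$.

Second, we have not computed two-loop terms or Planck-suppressed one-loop terms. Given the large representations, the former could change $\Gamma G_2$ and $C_2$ by a few tens of percent. We estimate the latter at $5$–$15\%$ of $C_2$, times a logarithm if the Kähler potential is taken to be canonical at a scale other than $m$. Such terms would move the required value of $\lambda$. We expect the regime to survive, because the ratio of gauge to Yukawa terms scales as $g^2/\lambda^2$, but our proof of monotonicity holds only at the stated order.

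Third, we retain several assumptions of the original scenario. We neglect threshold corrections to the gauge couplings and assume that the fields reach the shifted valley. We also assume that the waterfall ends everywhere in the SUSY vacuum with the smaller $H^c$, as argued in Refs. [4, 5].

## 7. Conclusions

The large field values and high spectral index of new shifted hybrid inflation belong to the parameter region first examined, and are not forced by the model. For $\kappa/\lambda\sim0.1$ and $\lambda$ somewhat below $0.686\,g$, the heavy gauge multiplets generate the negative inflaton mass squared that is usually introduced through a non-minimal Kähler potential.

We found the exact tree-level path in minimal SUGRA and obtained explicit conditions under which the one-loop corrected potential is monotonic. Under these conditions the model gives $0.968\lesssim n_s\lesssim0.978$ in a single stage of inflation, with the PS group broken at the GUT scale throughout and hence no monopole production. It requires no additional field, non-renormalizable coupling or soft term. On this range it predicts a running near $-4\cdot10^{-4}$ and an unobservably small tensor signal.
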